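\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathscr I}
\newcommand{\ko}{\mathbf{ko}}
\newcommand{\Ztwo}{\bZ_{(2)}}
\newcommand{\Zthree}{\bZ_{(3)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wI}{\widetilde I}
\newcommand{\wJ}{\widetilde J}
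\newcommand{\wC}{\widetilde C}

\begin{document}

\title[Inertial surgery obstructions]{Inertial surgery obstructions and the image of the assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the inertia subgroup $I_n(\pi,w)$ and the closed manifold subgroup $C_n(\pi,w)$ of the Wall group in terms of the assembly map, for all $n\geq5$, in the topological, PL and smooth categories. The quotient $C_n/I_n$ is the image of an explicit elementary abelian $2$-group built from the homology of $\pi$, and is isomorphic to it when assembly is injective. It can be non-zero in every dimension. This corrects and extends a theorem of Hambleton. We also show that $C_n(\pi,w)$ is the whole image of the assembly map for all $(\pi,w)$ if and only if $n\leq23$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a finitely-presented group, $w\colon\pi\to\bZ/2$ an orientation character, and $L_n(\bZ\pi,w)$ the simple surgery obstruction group \cite{Wall}. We write $CAT$ for $TOP$, $PL$ or $DIFF$, with $G/DIFF=G/O$. A \emph{manifold over} $(\pi,w)$ is a closed $CAT$-manifold $X$ with a map $c\colon X\to B\pi$ such that $c^*w=w_1(X)$, and with a twisted fundamental class $[X]$. We call it \emph{polarized} if $X$ is connected and $c$ induces an isomorphism of fundamental groups. There are surgery obstruction maps
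\begin{align*}
[X,G/CAT]&\longrightarrow L_n(\bZ\pi,w)&&\text{if }\dim X=n,\\
[\Sigma(X),G/CAT]&\longrightarrow L_n(\bZ\pi,w)&&\text{if }\dim X=n-1,
\end{align*}
where $\Sigma(X)=(X\times I)/\partial(X\times I)$.

As $X$ runs over the polarized manifolds, the images of the first map generate the \emph{closed manifold subgroup} $C_n^{CAT}(\pi,w)$. The images of the second generate the \emph{inertia subgroup} $I_n^{CAT}(\pi,w)$. For $n\geq6$, its generators are the elements which fix the base point in the structure set of some $X$. Let $J_n^{CAT}(\pi,w)$ be the group generated by the images of the second map when $X$ is not required to be polarized. Then
$$I_n^{CAT}\subseteq J_n^{CAT}\subseteq C_n^{CAT}\subseteq A_n\subseteq L_n(\bZ\pi,w)\qquad(n\geq5),$$
where $A_n$ is the image of the assembly map (see Section \ref{sec:assembly}). We omit the superscript when $CAT=TOP$.

The comparison of $I_n$ with $C_n$ was begun by Hambleton \cite{H82}, for finite groups and projective $L$-theory. In \cite[Theorem A]{H12} he states that $I_n=C_n$ for all $(\pi,w)$ and all $n\geq6$, with the manifolds taken to be polarized. However, the Arf invariant classes of highest degree are realized in \cite[\S4]{H12} on circle bundles, and these cannot always be made polarized. The conclusion that the construction supports is $J_n=C_n$. Our first result gives the exact difference between $I_n$ and $C_n$.

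We use the abbreviations
$$H_j=H_j(\pi;\bZ^w),\qquad h_j=H_j(\pi;\bZ/2),\qquad H^1=H^1(\pi;\bZ/2).$$
Let $\rho\colon H_j\to h_j$ be reduction and $\beta\colon h_{j+1}\to H_j$ the Bockstein. For $U\subseteq h_{j+1}$, let $H^1\frown U\subseteq h_j$ be the subgroup generated by the cap products. Define
\begin{align*}
D_n^{TOP}&=h_{n-2}\big/\big(H^1\frown\rho H_{n-1}\big),\\
D_n^{PL}&=D_n^{TOP}\oplus H_{n-4}/2H_{n-4},\\
D_n^{DIFF}&=D_n^{PL}\oplus\frac{H_{n-8}}{2H_{n-8}+\beta(H^1\frown h_{n-6})}
\oplus\bigoplus_{i\geq3}\frac{H_{n-4i}}{2H_{n-4i}+\beta h_{n-4i+1}}.
\end{align*}
Let $\bar D_n^{CAT}$ be obtained from $D_n^{CAT}$ by deleting the summand $D_n^{TOP}$ and replacing $H^1\frown h_{n-6}$ by $h_{n-7}$.

\begin{thma}
For all $(\pi,w)$ and all $n\geq5$, the assembly map induces a surjection
$$D_n^{TOP}\longrightarrow C_n(\pi,w)/I_n(\pi,w).$$
It is an isomorphism if the assembly map is injective after localizing at $2$. Moreover, $J_n=C_n$, and $C_n\subseteq I_{n+4}$ under periodicity.
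\end{thma}

For example, $C_n/I_n\cong\bZ/2$ for $\pi=\bZ^{n-2}$, so $I_n\neq C_n$ occurs in every dimension $n\geq5$. In the other two categories, equality can fail even for $J_n$.

\begin{thmb}
Let $CAT=PL$ or $DIFF$. For all $(\pi,w)$ and all $n\geq5$, we have $C_n^{CAT}\otimes\Ztwo=A_n\otimes\Ztwo$, and the assembly map induces surjections
$$D_n^{CAT}\longrightarrow C_n^{CAT}/I_n^{CAT},\qquad \bar D_n^{CAT}\longrightarrow C_n^{CAT}/J_n^{CAT}.$$
Both are isomorphisms if the assembly map is injective after localizing at $2$.
\end{thmb}

The summand $H_{n-4}/2H_{n-4}$ is familiar from the classification of fake PL tori \cite[\S15A]{Wall}. For $\pi=1$, Theorem B contains a theorem of L.~Taylor (see \cite{Schultz}): the Milnor sphere never lies in the homotopy inertia group of a closed oriented smooth manifold.

It remains to compare $C_n$ with $A_n$. Hambleton showed that they agree at $2$, and also after periodic stabilization \cite[\S4, Theorem B]{H12}. Using work of Conner--Smith \cite{CS} and Johnson--Wilson \cite{JW}, he also gave $\ko$-homology classes, in an unspecified dimension, which are not represented by smooth manifolds. We find the exact range in which no stabilization is needed.

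\begin{thmc}
If $5\leq n\leq23$, then $C_n^{CAT}(\pi,w)=A_n(\pi,w)$ for all $(\pi,w)$ and in all three categories. For each $n\geq24$ there is a group $\pi$, with a finite classifying space, such that $C_n^{CAT}(\pi)\neq A_n(\pi)$ in all three categories.
\end{thmc}

For finite groups we combine Theorem A with the calculations of \cite{HMTW} and the recent counterexample of Hambleton and \"Unl\"u to the oozing conjecture \cite{HU}.

\begin{cord}
For $w$ trivial and $n\geq5$, the images of $I_n(\pi)$ and $C_n(\pi)$ in $L_n^h(\bZ\pi)$ agree for all finite groups $\pi$ if and only if $n\geq7$.
\end{cord}

\begin{remark}
We do not determine the kernel of the assembly map. In particular, we do not decide whether $I_n=C_n$ in the \emph{simple} $L$-groups of all finite groups when $n\geq7$.
\end{remark}

\section{The surgery assembly map}\label{sec:assembly}

Let $\bL_\bullet$ be the connected quadratic $L$-spectrum of $\bZ$, whose zeroth space is $G/TOP$. It is a module over the connective symmetric $L$-spectrum $\bL^0$. Let $B\pi^w$ be the Thom spectrum of the line bundle given by $w$, with Thom class in degree zero, and put
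$$\cH_n=H_n(B\pi^w;\bL_\bullet).$$
The assembly map is a homomorphism $A\colon\cH_n\to L_n(\bZ\pi,w)$, and $A_n=A(\cH_n)$.

A normal invariant $f$ on $X$ or on $\Sigma(X)$ is an $\bL_\bullet$-cohomology class. Capping with the $\bL^0$-theory fundamental class and applying $c_*$ gives an element $\Theta(X,f)\in\cH_n$. The surgery obstruction is $A(\Theta(X,f))$; see \cite[\S\S16--18]{Ranicki} and \cite[\S2]{H12}. We regard a normal invariant on $\Sigma(X)$ as a map $f\colon X\to\Omega(G/CAT)$. In both cases $\Theta$ depends only on the bordism class of $(X,c,f)$.

Let $\wI_n^{CAT}$, $\wJ_n^{CAT}$ and $\wC_n^{CAT}$ be the subgroups of $\cH_n$ generated by the classes $\Theta(X,f)$ of the three kinds. Their images under $A$ are $I_n^{CAT}$, $J_n^{CAT}$ and $C_n^{CAT}$.

\begin{lemma}\label{lem:polarize}
Let $X$ be a manifold over $(\pi,w)$ of dimension at least $4$, with a map to a simply-connected space $P$. Then $X$ is bordant over $B\pi\times P$ to a polarized manifold.
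\end{lemma}

\begin{proof}
Surgeries on $0$-spheres make $X$ connected and $\pi_1(X)\to\pi$ onto. The kernel is then normally generated by finitely many embedded circles. These have trivial normal bundles because $w_1(X)=c^*w$, and they are null-homotopic in $B\pi\times P$. Perform surgery on them.
\end{proof}

Since $G/CAT$ is simply-connected, polarization is irrelevant for $\wC_n^{CAT}$. Passing from $X$ to $X\times S^1$ therefore gives $\wJ_n^{CAT}\subseteq\wC_n^{CAT}$. On the other hand, $\pi_1\Omega(G/CAT)=\bZ/2$. This is the source of the difference between $I_n$ and $J_n$.

At the prime $2$ there is a natural splitting \cite{TW}, \cite[\S1]{HMTW}
\begin{equation}\label{eq:split}
\cH_n\otimes\Ztwo=\bigoplus_{i\geq1}\big(H_{n-4i}\otimes\Ztwo\big)\oplus\bigoplus_{i\geq1}h_{n-4i+2}.
\end{equation}
We write $a_i\in H_{n-4i}\otimes\Ztwo$ and $b_i\in h_{n-4i+2}$ for the coordinates of an element. The restrictions of $A$ to $H_j\otimes\Ztwo$ and to $h_j$ are denoted by $\cI_j$ and $\kappa_j$. They are independent of $n$ under periodicity. The splitting gives evident projections of $\cH_n\otimes\Ztwo$ onto $D_n^{CAT}$ and $\bar D_n^{CAT}$.

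Away from $2$ we put $\ko=\bL^0[1/2]$, which is connective real $K$-theory with $2$ inverted. Multiplication by a generator of $\pi_4\bL_\bullet$ is an equivalence $\Sigma^4\ko\simeq\bL_\bullet[1/2]$. Hence $\cH_n[1/2]=\ko_{n-4}(B\pi^w)$. We write $\Omega_*^{SCAT}$ for oriented $CAT$-bordism.

Theorems A and B will follow from the next result, which has no hypothesis on the assembly map.

\begin{theorem}\label{thm:main}
Let $n\geq5$.
\begin{enumerate}
\item After localizing at $2$, the group $\wC_n^{CAT}$ is all of $\cH_n$. The groups $\wI_n^{CAT}$ and $\wJ_n^{CAT}$ are the kernels of the projections to $D_n^{CAT}$ and $\bar D_n^{CAT}$, respectively.
\item After inverting $2$, all three groups equal the image of the fundamental class homomorphism
$$\Omega_{n-4}^{SCAT}(B\pi^w)[1/2]\longrightarrow\ko_{n-4}(B\pi^w).$$
\end{enumerate}
\end{theorem}

\section{The characteristic class formulas}\label{sec:classes}

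In this section and the next, everything is localized at $2$. Let
$$\ell_{4i}\in H^{4i}(G/TOP;\Ztwo),\qquad k_{4i-2}\in H^{4i-2}(G/TOP;\bZ/2)$$
be the surgery classes of Morgan--Sullivan \cite{MS} and Taylor--Williams \cite{TW}. They split $G/TOP$ as a product of Eilenberg--MacLane spaces. We denote their cohomology suspensions in $\Omega(G/TOP)$ by $\ell'_{4i-1}$ and $k'_{4i-3}$, and use the same names for pull-backs to $\Omega(G/CAT)$.

Let $\cL=1+\cL_4+\cdots$ be the Morgan--Sullivan class of $X$, and let $d_5,d_9,\dots$ be the components of the mod $2$ class $VSq^1V$ in degrees $4j+1$. In the non-orientable case these are taken for the normal bundle minus the orientation line bundle. On a closed oriented manifold, the top components of $\cL$ and $d$ evaluate to the signature and the de Rham invariant.

For $f\colon X^{n-1}\to\Omega(G/CAT)$, the formula of \cite[Theorem C]{TW} (see also \cite[\S1]{HMTW} and \cite[\S3]{H12}) gives the coordinates of $\Theta(X,f)$, up to sign, as
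\begin{align}
a_i&=c_*\Big(\Big(\sum_{j=1}^{i}\cL_{4i-4j}\,f^*\ell'_{4j-1}+\beta\sum_{j=1}^{i-1}d_{4i-4j+1}\,f^*k'_{4j-3}\Big)\frown[X]\Big),\label{eq:a}\\
b_i&=c_*\Big(\sum_{j=1}^{i}\cL_{4i-4j}\,f^*k'_{4j-3}\frown[X]\Big).\label{eq:b}
\end{align}
For closed problems the same formulas hold with $\ell$ and $k$ in place of $\ell'$ and $k'$.

We need the following divisibility properties. The restrictions of the surgery classes to $SG$ and $G/O$ were studied in detail in \cite{BMM} and \cite{MM75}. We derive what we need from standard facts.

\begin{proposition}\label{prop:div}\hfill
\begin{enumerate}
\item The class $\ell'_3$ is divisible by $2$ on $\Omega(G/PL)$.
\item The class $\ell'_7$ is divisible by $2$ on $\Omega(G/O)$.
\item For every $i\geq1$, the class $\ell'_{4i-1}$ has the form $2x+\beta y$ on $\Omega(G/O)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $H^4(G/TOP;\bZ/2)$ is spanned by $\rho\ell_4$ and $k_2^2$. The Kirby--Siebenmann class is non-zero on $\pi_4$, so it is $\rho\ell_4$ plus a multiple of $k_2^2$. It vanishes on $G/PL$, and cohomology suspension kills products. Thus $\rho\ell'_3=0$ on $\Omega(G/PL)$.

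(2) The map $\pi_j(G/PL)\to\pi_j(G/TOP)$ is multiplication by $2$ for $j=4$, and an isomorphism otherwise. By (1), the classes $k'_1$, $\ell'_3/2$, $k'_5$, $\ell'_7,\dots$ therefore give an equivalence
$$\Omega(G/PL)\simeq K(\bZ/2,1)\times K(\Ztwo,3)\times K(\bZ/2,5)\times K(\Ztwo,7)\times\cdots.$$
So the mod $2$ indecomposables in degree $7$ are spanned by $\rho\ell'_7$ and $Sq^2k'_5$.

The space $PL/O$ is $6$-connected with $\pi_7=\bZ/28$, and the $H$-map $\Omega(G/PL)\to PL/O$ is onto on $\pi_7$ \cite{KM}. The fundamental class of $PL/O$ pulls back to a primitive class $\theta\in H^7(\Omega(G/PL);\bZ/2)$. This class lifts to $\bZ/4$, is non-zero on $\pi_7$, and vanishes on $\Omega(G/O)$. A decomposable primitive of odd degree is zero, by the Milnor--Moore exact sequence. Hence $\theta=\rho\ell'_7+\epsilon Sq^2k'_5$ for some $\epsilon\in\bZ/2$. Applying $Sq^1$ gives $\epsilon Sq^3k'_5=0$, so $\epsilon=0$.

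(3) We must show that $\rho\ell'_{4i-1}$ is in the image of $Sq^1$. By Sullivan's splitting $G/O\simeq BSO\times\operatorname{cok}J$, in which the second factor lifts to $SG$, there is a map $BSO\to G/O$ whose Whitney sum with $SG\to G/O$ has a homotopy section \cite[Chap.~5]{MM}. The class $\ell'_{4i-1}$ is primitive, and suspension kills products. So it is enough to prove the following claim:

\smallskip
\emph{On each of $BSO$ and $SG$, the class $\rho\ell_{4i}$ is the sum of a decomposable class and a class in the image of $Sq^1$.}
\smallskip

On $BSO$ this holds for every integral class of positive degree. Indeed, such a class is a polynomial in the Pontrjagin classes plus a Bockstein, and $\rho p_j=w_{2j}^2$.

On $SG$ we use two known results. First, the total class $\ell$ has Whitney sum coproduct $\ell\otimes1+1\otimes\ell+8\,\ell\otimes\ell$ \cite[\S8]{MS}. Thus $\rho\ell_{4i}$ is primitive for the composition product on $SG$. It is therefore a linear form on the module $M$ of indecomposables of $H_*(SG;\bZ/2)$.

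Second, we use Milgram's basis for $M$ (\cite{Milgram}, \cite[II.5.1]{CLM}). For a sequence $I=(s_1,\dots,s_r)$ with $s_j\leq2s_{j+1}$, put
$$x_I=Q^I[1]*[1-2^r],\qquad e(I)=s_1-s_2-\dots-s_r.$$
The basis consists of the $x_I$ with $e(I)>0$, together with the $x_{(s,s)}$ for $s>0$. The homology Bockstein is given by
$$Sq^1_*\,x_{(s_1,s_2,\dots)}=(s_1-1)\,x_{(s_1-1,s_2,\dots)},$$
where a term of negative excess is zero.

In degree $4i$ the excess $e(I)=2s_1-4i$ is even. The basis elements with $s_1$ odd are boundaries. Those with $s_1$ even and $e(I)>0$ are sent to distinct basis elements. The only other basis element is the cycle $x_{(2i,2i)}$. Hence the cycles in $M_{4i}$ are spanned by the boundaries and $x_{(2i,2i)}$.

Choose a primitive class $v\in H^{2i}(SG;\bZ/2)$ with $\la v,x_{(i,i)}\ra=1$. Since $x_{(s,s)}$ is a translate of the loop square of $Q^s[1]$, its coproduct is $\sum_jx_{(j,j)}\otimes x_{(s-j,s-j)}$. So $\la v^2,x_{(2i,2i)}\ra=1$. Both $v^2$ and $\rho\ell_{4i}$ are primitive and are killed by $Sq^1$. For a suitable $\epsilon$, the class $\rho\ell_{4i}+\epsilon v^2$ thus vanishes on all cycles in $M_{4i}$. It is therefore $Sq^1$ of a primitive class, which proves the claim.
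\end{proof}

\section{The proof of Theorems A and B (localized at $2$)}\label{sec:two}

We prove Theorem \ref{thm:main}(1). Let $S$ and $\bar S$ be the kernels of the projections to $D_n^{CAT}$ and $\bar D_n^{CAT}$. Each is a direct sum of subgroups of the summands in \eqref{eq:split}.

\subsection*{The upper bounds}
In the PL and smooth cases, $a_1=c_*(f^*\ell'_3\frown[X])$ is divisible by $2$, by Proposition \ref{prop:div}(1). In the smooth case, Proposition \ref{prop:div}(3) and \eqref{eq:a} give
$$a_i\in2H_{n-4i}+\beta h_{n-4i+1}\qquad\text{for all }i.$$
Here we use that $\beta$ commutes, up to sign, with multiplication by integral classes and with $\frown[X]$. This proves $\wJ_n^{CAT}\subseteq\bar S$.

If $X$ is polarized, then $f^*k'_1=c^*u$ for some $u\in H^1$. Formula \eqref{eq:b} gives
\begin{equation}\label{eq:top}
b_1=u\frown\rho\,c_*[X].
\end{equation}
In the smooth case, parts (1) and (2) of Proposition \ref{prop:div} also give
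$$a_2\equiv\beta\big(u\frown c_*(d_5\frown[X])\big)\pmod{2H_{n-8}}.$$
Thus $\wI_n^{CAT}\subseteq S$.

\subsection*{The lower bounds}
We follow the method of induction on leading terms from \cite[\S4]{H12}. The summands of \eqref{eq:split} have distinct homological degrees. Say that an element \emph{has leading term $z$ in degree $m$} if its coordinate in degree $m$ is $z$ and its coordinates in higher degrees vanish. Given the upper bounds, it suffices to realize generators of each summand of $S$, $\bar S$ or $\cH_n$ as leading terms.

By Thom's theorem, every $w$-twisted $2$-local homology class of a space is represented by a smooth manifold, up to an odd multiple. Every mod $2$ class is represented by an unoriented smooth manifold. Let $W=SU(3)/SO(3)$ be the Wu manifold, of dimension $5$. The manifold $\CP^{2j}$ has signature $1$, and $\CP^{2j}\times W$ has de Rham invariant $1$. All the manifolds below are smooth.

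\smallskip\noindent\emph{Step 1: signature classes.}
Let $Y^{n-4i}$ be a manifold over $(\pi,w)$, let $1\leq r\leq i$, and put
$$X=Y\times S^{4r-1}\times\CP^{2i-2r}.$$
Let $f$ be the projection to the sphere followed by a generator of $\pi_{4r}(G/CAT)$ modulo torsion. Write $t\in\bZ$ for the surgery obstruction of this generator. Since $c$ factors through $Y$, formula \eqref{eq:a} shows that the leading term is $a_i=\pm t\,c_*[Y]$. By Lemma \ref{lem:polarize} with $P=S^{4r-1}$, the element lies in $\wI_n^{CAT}$.

For $r=1$ we have $t=1$ in $TOP$, and $t=2$ in $PL$ and $DIFF$. For $r=2$ we have $t=1$ in $PL$. This realizes all the required $a_i$ in $TOP$ and $PL$, and the subgroups $2H_{n-4i}$ in $DIFF$.

\smallskip\noindent\emph{Step 2: Arf invariant classes and Bocksteins.}
For $q=1$ or $5$, the group $\pi_{q+1}(G/O)=\bZ/2$ is detected by the Arf invariant. So there is a map
$$M_q=S^q\cup_2e^{q+1}\longrightarrow\Omega(G/O)$$
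which pulls $k'_q$ back to the generator $\iota\in H^q(M_q;\bZ/2)$. The other classes $k'$, and all the classes $\ell'$, pull back to zero for reasons of degree.

Given $z\in h_m$, lift it to the $m$-skeleton $B^{(m)}$ of $B\pi$. Capping with $\iota$ and projecting maps $H_{m+q}(B^{(m)}\times M_q;\bZ^w)$ onto $H_m(B^{(m)};\bZ/2)$. Hence there is a manifold $X_0^{m+q}\to B^{(m)}\times M_q$ with $c_*(\iota\frown[X_0])=z$.

Take $X=X_0\times N$, with $c$ and $f$ factoring through $X_0$. All coordinates of degree greater than $m$ vanish. Integrating \eqref{eq:a} and \eqref{eq:b} over $N$ gives the following leading terms:
$$
\begin{array}{c|c|c}
N&\text{leading term}&\text{degree}\\ \hline
\CP^{2j}&z&m=n-q-1-4j\\
\CP^{2j}\times W&\beta z&m-1=n-q-7-4j
\end{array}
$$
In the second row $n-m$ is odd, so there is no coordinate of degree $m$.

For $q=1$, we obtain all $b_i$ with $i\geq1$, and all $a_i\in\beta h_{n-4i+1}$ with $i\geq2$, as leading terms in $\wJ_n^{DIFF}$. Together with Step 1, this proves $\wJ_n^{CAT}=\bar S$.

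For $q=5$ the space $M_5$ is simply-connected, so Lemma \ref{lem:polarize} applies. We obtain all $b_i$ with $i\geq2$, and all $a_i\in\beta h_{n-4i+1}$ with $i\geq3$, as leading terms in $\wI_n^{DIFF}$.

\smallskip\noindent\emph{Step 3: cap products.}
There is a map $\varphi\colon\RP^\infty\to\Omega(G/O)$ inducing an isomorphism on $\pi_1$. To construct it, identify $SG$ with $Q_0S^0$ and take the composite
$$\RP^\infty\longrightarrow SO\longrightarrow SG\xrightarrow{\ \eta\ }\Omega SG\longrightarrow\Omega(G/O),$$
where $\eta$ is multiplication by the Hopf element. On $\pi_1$ it gives $\eta^2$, which generates $\pi_2(G/O)$.

For $u\in H^1=[B\pi,\RP^\infty]$ and any manifold $X^{n-1}$ over $(\pi,w)$, put $f=\varphi\circ u\circ c$. This map extends over any bordism over $B\pi$. Hence $\Theta(X,f)\in\wI_n^{DIFF}$, by Lemma \ref{lem:polarize} with $P$ a point. Letting $c_*[X]$ vary in \eqref{eq:top} realizes generators of $H^1\frown\rho H_{n-1}$ as leading terms $b_1$.

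Next, let $g\colon Y^{n-6}\to B\pi$ be an unoriented manifold representing $z\in h_{n-6}$. Let $\widetilde Y$ be the double cover given by $w_1(Y)+g^*w$. Complex conjugation is an involution of $W$ which acts by $-1$ on the tangent space at the base point, so it reverses orientation. Therefore
$$X=\widetilde Y\times_{\bZ/2}W$$
is a manifold over $(\pi,w)$, with $c$ factoring through $Y$.

We have $f^*\ell'=0$, since $\RP^\infty$ has no odd-degree integral cohomology. The classes $f^*k'$ come from $Y$ and have positive degree. Hence all coordinates of degree at least $n-6$ vanish. Integration along the fibre $W$ sends $d_5$ to $1$, so the leading term is $a_2=\beta(u\frown z)$. This completes the proof that $\wI_n^{CAT}=S$.

\smallskip\noindent\emph{Step 4: closed problems.}
Let $e_0,\dots,e_8$ be the standard basis of $H^2(\CP^2\#8\overline{\CP}{}^2)$. The characteristic class $3e_0-e_1-\dots-e_8$ has square $1$, and so defines a degree one map to $\CP^2$. The stable normal bundle of the domain is pulled back from a sum of an odd number of Hopf bundles, as one sees by comparing $w_2$ and $p_1$. We obtain a smooth normal map with surgery obstruction $\pm1$.

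Its product with $Y^{n-4i}\times\CP^{2i-2}$ has leading term $a_i=\pm c_*[Y]$. All the $b_i$ were realized in $\wJ_n^{DIFF}\subseteq\wC_n^{DIFF}$ in Step 2. Hence $\wC_n^{DIFF}=\cH_n$, and Theorem \ref{thm:main}(1) is proved.\qed

\section{The proof of Theorems A and B (at odd primes) and Corollary D}\label{sec:odd}

\begin{proof}[The proof of Theorem \ref{thm:main}(2)]
We invert $2$. The argument is a connective form of the one in \cite[\S5]{H12}. The orientation $MSO\to\ko$ induces the signature on homotopy groups, and so is onto there. Its fibre $F$ therefore has homotopy only in degrees divisible by $4$.

By Sullivan's equivalence $G/TOP\simeq BSO$ \cite[4.28]{MM}, the homology of $G/TOP$ is free and concentrated in degrees divisible by $4$. All the obstruction groups $H^{j+1}(G/TOP;\pi_j\Sigma^4F)$ vanish. So the canonical map
$$\Sigma^\infty G/TOP\longrightarrow\bL_\bullet\simeq\Sigma^4\ko$$
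lifts to $\Sigma^4MSO$.

Any normal invariant $f$ on a closed $CAT$-manifold $X^n$ is thus the image of a class $\tilde f\in MSO^4(X)$. The orientations $MSO\to MSCAT\to\bL^0$ are multiplicative. Hence $\Theta(X,f)$ is the image of
$$c_*\big(\tilde f\frown[X]_{MSCAT}\big)\in\Omega_{n-4}^{SCAT}(B\pi^w).$$

Conversely, let $Y^{n-4}$ be a $CAT$-manifold over $(\pi,w)$. Put $X=Y\times S^3$, and let $f$ be given by a generator of $\pi_4(G/O)$. Then $\Theta(X,f)=\pm2\,c_*[Y]_{\ko}$. This lies in $\wI_n^{CAT}$ by Lemma \ref{lem:polarize}.
\end{proof}

\begin{proof}[The proof of Theorems A and B]
By Theorem \ref{thm:main}(2), the quotients $\wC_n^{CAT}/\wI_n^{CAT}$ and $\wC_n^{CAT}/\wJ_n^{CAT}$ are $2$-primary torsion groups. By part (1), they are $D_n^{CAT}$ and $\bar D_n^{CAT}$. Applying $A$ gives the stated surjections, which are isomorphisms if $A\otimes\Ztwo$ is injective. Since $\bar D_n^{TOP}=0$, we have $J_n=C_n$.

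Finally, multiply a closed problem on $X^n$ by $\CP^2$. This preserves the surgery obstruction. The resulting class in $\wC_{n+4}$ has $b_1=0$, because $b_1$ comes from $H_{n+2}(X;\bZ/2)=0$. So the class lies in $\wI_{n+4}$.
\end{proof}

\begin{example}\label{ex:tori}
Let $w$ be trivial, and let $\bL$ be the periodic quadratic $L$-spectrum. If $\pi$ is a torsion-free hyperbolic or CAT(0) group, the assembly map on $H_n(B\pi;\bL)$ is injective by Bartels--L\"uck \cite{BL}. Since $\bL_\bullet\to\bL$ splits at $2$, the surjections in Theorems A and B are isomorphisms for these groups. In particular:
\begin{enumerate}
\item $C_n/I_n\cong\bZ/2$ for $\pi=\bZ^{n-2}$;
\item $C_n^{PL}/J_n^{PL}\cong\bZ/2$ for $\pi=\bZ^{n-4}$;
\item $C_{4k}^{DIFF}/J_{4k}^{DIFF}\cong\bZ/2$ for $\pi=1$ and $k\geq2$.
\end{enumerate}
The non-inertial element in (1) is the obstruction of the product of $T^{n-2}$ with the Arf invariant problem $T^2\to S^2$.
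\end{example}

\begin{proof}[The proof of Corollary D]
We work in $L^h$, localized at $2$. For finite $\pi$, the results of \cite[Theorem A]{HMTW} give the following. The map $\cI_j$ is zero for $j>0$. For $j\geq5$, the map $\kappa_j$ is zero unless $j$ is a power of $2$, in which case its image lies in that of $\kappa_4$.

Let $n\geq7$. By Theorem \ref{thm:main}, the group $C_n$ is generated by $I_n$ and the image of $\kappa_{n-2}$. This image is zero unless $n-2$ is a power of $2$. In that case $h_4$ is the summand of a coordinate $b_i$ with $i\geq2$, so the image of $\kappa_4$ lies in $I_n$.

For $n=5$, take the quaternion group of order $8$. It has $H_4=0$, so $I_5$ is the image of $\cI_1$, which is zero. But $\kappa_3\neq0$ by Cappell--Shaneson \cite{CaSh}.

For $n=6$, Hambleton and \"Unl\"u \cite{HU} give a finite group $\pi$ and a class $x\in h_4$ with $\kappa_4(x)\neq0$. Represent $x$ by a closed $4$-manifold and apply strict hyperbolization \cite{CD}. This gives a closed aspherical $4$-manifold $N$ and a map $g\colon N\to B\pi$ with $g_*[N]=x$.

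The group $\Gamma=\pi_1(N)$ is virtually compact special \cite{LR}, and hence good in the sense of Serre \cite{MZ}. Thus $H^*(\Gamma;\bZ/2)$ is the direct limit of the cohomology of the finite quotients of $\Gamma$. Choose a finite quotient through which $g$ and all of $H^1(\Gamma;\bZ/2)$ factor. There are finitely many products
$$u\cdot g^*y,\qquad u\in H^1(\Gamma;\bZ/2),\quad y\in H^4(\pi;\bZ/2),$$
and they all vanish in $H^5(\Gamma;\bZ/2)=0$. So they vanish in a larger finite quotient $G$.

It follows that $H^1(G;\bZ/2)\frown\rho H_5(G;\bZ)$ maps to zero in $H_4(\pi;\bZ/2)$. By Theorem \ref{thm:main} and $\cI_2=0$, the image of $I_6(G)$ in $L_6^h(\bZ\pi)$ lies in the image of $\kappa_0$. The image of $C_6(G)$ contains $\kappa_4(x)$. Projection to the trivial group is injective on the image of $\kappa_0$ and kills $\kappa_4(x)$. So the images of $I_6(G)$ and $C_6(G)$ in $L_6^h(\bZ G)$ are different.
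\end{proof}

\section{The proof of Theorem C}\label{sec:range}

By Theorem \ref{thm:main}, the question is which $\ko$-homology classes are represented by manifolds. The first obstruction for smooth manifolds comes from the Milnor operation $Q_2$ at the prime $3$, as in the complex case \cite{CS}, \cite{JW}. We must find the first dimension in which it is non-zero on a space. We must also treat topological manifolds, for which $Q_2$ need not annihilate the Thom class (compare \cite{Peterson}).

In this section $\beta$ is the mod $3$ Bockstein and $Q_1=P^1\beta-\beta P^1$. A bar denotes the image of an integral or $\ko$-theory class in mod $3$ homology or cohomology.

\begin{lemma}\label{lem:lowdeg}
Let $Y$ be a finite complex, $m\leq19$, and $a\in\ko_m(Y)_{(3)}$. If $v\in H^{m-16}(Y;\bZ)$ is a torsion class, then $\la P^3P^1\bar v,\bar a\ra=0$.
\end{lemma}

\begin{proof}
If $m\leq17$, then $v=0$. If $m=18$, then $P^3P^1\bar v=\bar v^9$. This is the reduction of a torsion class, and $\bar a$ is the reduction of an integral class, so the pairing vanishes.

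Let $m=19$. Through degree $20$, the mod $3$ cohomology of $K(\bZ,3)$ is free graded-commutative on $\iota$, $P^1\iota$, $\beta P^1\iota$, $P^3P^1\iota$ and $\beta P^3P^1\iota$. Hence its $3$-local homology in degrees $3,7,11,15,19$ is
$$\Zthree,\quad\bZ/3,\quad0,\quad\bZ/3,\quad\bZ/3.$$
These groups are detected by $\iota$, $P^1\iota$, $0$, $P^1\iota\cdot\beta P^1\iota$ and $P^3P^1\iota$, respectively. The group in degree $15$ supports a non-zero differential $d^5$ in the Atiyah--Hirzebruch spectral sequence for $\ko$, because
$$Q_1(\iota\cdot P^1\iota)=-\beta P^1\iota\cdot P^1\iota.$$

The other groups are hit by the canonical map $\Sigma\CP^\infty\to K(\bZ,3)$. Indeed, $\iota$, $P^1\iota$ and $P^3P^1\iota$ pull back to the suspensions of $y$, $y^3$ and $y^9$, where $y$ generates $H^2(\CP^\infty)$. The spectral sequence of $\Sigma\CP^\infty$ collapses. So $v_*a\in\ko_{19}(K(\bZ,3))_{(3)}$ comes from a reduced class $a'\in\ko_{18}(\CP^\infty)_{(3)}$.

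Complexify $a'$ and put
$$n_j=\la(e^y-1)^j,\operatorname{ch}a'\ra\in\Zthree.$$
Then $n_j=0$ for $j>9$, and $n_9$ reduces to $\pm\la P^3P^1\bar v,\bar a\ra$. Since $v$ is torsion, $v_*a$ is rationally zero. Therefore
$$0=\la y,\operatorname{ch}a'\ra=\sum_{j=1}^9(-1)^{j-1}n_j/j.$$
Only the last denominator is divisible by $9$, so $3$ divides $n_9$.
\end{proof}

\begin{proposition}\label{prop:onto}
For every CW complex $Y$ and every $m\leq19$, the map $\Omega_m^{SO}(Y)[1/2]\to\ko_m(Y)$ is onto.
\end{proposition}

\begin{proof}
We may assume that $Y$ is finite, and localize at an odd prime $p$. The spectrum $\ko_{(p)}$ is a wedge of $4j$-fold suspensions of the Adams summand, whose mod $p$ cohomology is $\mathcal A/\mathcal A(Q_0,Q_1)$. So in a minimal cell structure, the cells of dimension at most $19$ have dimension divisible by $4$, except for one $17$-cell when $p=3$. The fibre of $MSO\to\ko$ has homotopy only in degrees divisible by $4$. Hence the inclusion of the $16$-skeleton $\ko^{(16)}\to\ko$ lifts to $MSO$. This settles the case $p\geq5$.

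For $p=3$, the map $\ko/\ko^{(16)}\to\Sigma^{17}H\Zthree$ given by the bottom cell is an isomorphism on homotopy groups through degree $19$. Let $q\in H^{17}(\ko;\Zthree)$ be the corresponding class. It suffices to show that
$$q_*\colon\ko_m(Y)\longrightarrow H_{m-17}(Y;\Zthree)$$
is zero, for then every class comes from $\ko^{(16)}$.

The group $H^{17}(\ko;\bF_3)$ is spanned by $Q_2$, which is in the image of $\beta$. So $q$ is the integral Bockstein of a Steenrod operation $\theta$ of degree $16$. Let $u\in H^{m-17}(Y;\bZ[1/3]/\bZ)$, and let $v\in H^{m-16}(Y;\bZ)$ be its Bockstein, which is a torsion class. Then
$$\la u,q_*a\ra=\pm\tfrac13\la\chi(\theta)\bar v,\bar a\ra,$$
where $\chi$ is the conjugation of the Steenrod algebra. The operation $\chi(\theta)$ is a linear combination of $P^4$ and $P^3P^1$. We have $P^4\bar v=0$ because $v$ has degree at most $3$, and Lemma \ref{lem:lowdeg} applies to the other term. The classes $u$ detect all of $H_{m-17}(Y;\Zthree)$, so $q_*a=0$.
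\end{proof}

We now turn to dimension $20$, and begin with a relation satisfied by topological manifolds.

\begin{lemma}\label{lem:relation}
Let $M^{20}$ be a closed oriented topological manifold. Let $v\in H^4(M;\bZ)$ be a torsion class with $\beta P^1\bar v=0$. Then $\la P^3P^1\bar v,[M]\ra=0$.
\end{lemma}

\begin{proof}
Consider the fibration $BSO\to BSTOP\to B(TOP/O)$ at the prime $3$. By the table of homotopy spheres in \cite{KM}, the only non-zero homotopy groups of the base through degree $18$ are $\pi_{11}=\pi_{14}=\bZ/3$. Let $e$ be its fundamental class in degree $11$. The mod $3$ cohomology of the base vanishes in degrees $1,5,9,13$, and in degree $17$ it is spanned by $\beta P^1\beta e=\beta Q_1e$. The cohomology of $BSO$ lies in degrees divisible by $4$. Hence
$$H^5(BSTOP;\bF_3)=0,\qquad H^{17}(BSTOP;\bF_3)=\bF_3\cdot\beta Q_1e.$$

In particular, the Bockstein spectral sequence of $BSTOP$ has $E_2^{17}=0$. So every $\beta$-cycle of degree $16$ is the reduction of an integral class. It follows that every class in $H^{16}(BSTOP;\bF_3)$ has the form $\bar x+\lambda Q_1e$, with $x$ integral and $\lambda\in\bF_3$.

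By the Wu formula, a Steenrod operation into the top degree of $M$ is multiplication by a universal characteristic class. Thus $Q_1$ into the top degree is zero, and
$$\la P^3P^1\bar v,[M]\ra=\la\bar v\,\bar x,[M]\ra+\lambda\la\bar v\,Q_1e,[M]\ra$$
for some $x$ and $\lambda$. The first term vanishes because $vx$ is torsion. Since $Q_1\bar v=-\beta P^1\bar v=0$, the second is $\lambda\la Q_1(\bar ve),[M]\ra=0$.
\end{proof}

\begin{proposition}\label{prop:notonto}
There is a finite connected complex $Y$, of dimension at most $20$, such that $\Omega_{20}^{STOP}(Y)_{(3)}\to\ko_{20}(Y)_{(3)}$ is not onto.
\end{proposition}

\begin{proof}
We localize at $3$. Let $K=K(\bZ[1/3]/\bZ,3)$, and let $v\in H^4(K;\bZ)$ be the Bockstein of the fundamental class. The pull-back of $v$ to any finite complex is torsion. The map $v\colon K\to K(\bZ,4)$ is a mod $3$ cohomology isomorphism, since its fibre $K(\bZ[1/3],3)$ is mod $3$ acyclic.

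In particular, $\beta P^4\beta P^1\bar v\neq0$. Choose $b\in H_{26}(K;\bF_3)$ on which this class is non-zero. Apply to $b$ the integral Bockstein, and then the boundary map of the cofibration $\Sigma^4\ko\to\ko\to H\Zthree$. This gives a class $a\in\ko_{20}(K)$. The first $k$-invariant of $\ko$ reduces to $\pm Q_1$, and the Adem relations give $\beta Q_1P^3=\beta P^4\beta$. Hence
\begin{equation}\label{eq:nonzero}
\la P^3P^1\bar v,\bar a\ra=\pm\la\beta P^4\beta P^1\bar v,b\ra\neq0.
\end{equation}

Let $Z$ be the homotopy fibre of $\beta P^1\bar v\colon K\to K(\bZ/3,9)$. The fibre of $Z\to K$ is $E=K(\bZ/3,8)$. We claim that $a$ lifts to $Z$. Consider the relative Serre spectral sequence
$$H_s(K;\widetilde H_t(E))\ \Longrightarrow\ H_{s+t+1}(K,Z)$$
in the range $s+t\leq19$, $s+t\equiv3\pmod4$.

The groups $\widetilde H_t(E)$ are finite $3$-groups and vanish for $t<8$, so we may assume $s\leq11$. In this range $H_s(K;\bF_3)$ is non-zero only for $s=0,4,8,9$. This leaves $t=10,11,15,19$. Through degree $19$, the generators of $H^*(E;\bF_3)$ lie in degrees $8,9,12,13,14,16,17,18$, and their non-zero products lie in degrees $16$ and $17$. So $H_t(E)=0$ for these four values of $t$.

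Thus $H_j(K,Z)=0$ for $j=0,4,\dots,20$. Hence $\ko_{20}(K,Z)=0$, which proves the claim.

A lift of $a$ is carried by a finite connected subcomplex $Y$ of the $20$-skeleton of $Z$. On $Y$ the class $v$ is torsion and $\beta P^1\bar v=0$. By Lemma \ref{lem:relation} and \eqref{eq:nonzero}, the lift is not in the image of $\Omega_{20}^{STOP}(Y)_{(3)}$.
\end{proof}

\begin{proof}[The proof of Theorem C]
Let $5\leq n\leq23$. After inverting $2$, the transfer exhibits $B\pi^w$ as a retract of $\Sigma^\infty B(\ker w)_+$. So Proposition \ref{prop:onto} applies to $B\pi^w$, with $m=n-4$. Theorem \ref{thm:main} now gives $\wC_n^{DIFF}=\cH_n$, both at $2$ and away from $2$. Hence $C_n^{CAT}=A_n$ in each category.

Let $n\geq24$, and take $Y$ as in Proposition \ref{prop:notonto}. By Leary's metric Kan--Thurston theorem \cite{Leary}, there is a finite locally CAT(0) cubical complex $T$ with a homology equivalence $T\to\Sigma^{n-24}Y$. Put $\pi=\pi_1(T)$, so that $T=B\pi$. By the suspension isomorphism, the map
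$$\Omega_{n-4}^{STOP}(B\pi)_{(3)}\longrightarrow\ko_{n-4}(B\pi)_{(3)}$$
is not onto. Theorem \ref{thm:main}(2) gives $\wC_n^{TOP}\neq\cH_n$.

The homology of $B\pi$ vanishes above degree $n-4$. Hence $H_{n+1}(B\pi;\bL/\bL_\bullet)=0$, and $\cH_n\to H_n(B\pi;\bL)$ is injective. Since $\pi$ is a torsion-free CAT(0) group, the assembly map is injective on $H_n(B\pi;\bL)$ by \cite{BL}. Therefore
$$C_n^{DIFF}(\pi)\subseteq C_n^{PL}(\pi)\subseteq C_n^{TOP}(\pi)\subsetneq A_n(\pi).\qedhere$$
\end{proof}

\end{document}
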